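\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Ri}{\mathcal R}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Ho}{\mathcal H}
\newcommand{\D}{\mathrm D}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emin}{E_{\mathrm{min}}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title{A short proof of the dichotomy between damping and oscillations for a gravitational Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Had\v zi\'c, Rein, Schrecker, and Straub proved that linear perturbations of a small polytropic shell around a point mass Landau damp if the polytropic index satisfies $k>1$, while undamped oscillations exist if $1/2<k\le1$. We give a short, self-contained proof of their theorem.

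For $k>1$ an elementary Hardy inequality excludes all eigenvalues at once, embedded or not. For $k\le1$ an explicit trial function produces an eigenvalue. The monotonicity of the period function is read off from an exact equation for the coordinate in which the effective potential is quadratic. The single gap condition of the original theorem is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless galaxy which is slightly displaced from equilibrium may settle down through phase mixing, as proposed by Lynden-Bell~\cite{LB}, or it may keep pulsating. Had\v zi\'c, Rein, Schrecker, and Straub~\cite{HRSS} found a family of equilibria in which both behaviours occur at the linear level, and they showed that the regularity at the vacuum boundary decides between them. The purpose of this paper is to give a much shorter proof of their result.

In their model the stars surround a fixed point mass $M>0$ and share the same squared angular momentum $L>0$. The phase-space density $f(t,r,w)$, with radius $r>0$ and radial velocity $w\in\R$, satisfies
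\begin{gather}
\pa_tf+w\,\pa_rf-\Big(U'+\frac M{r^2}-\frac L{r^3}\Big)\pa_wf=0,\label{E:VLASOV}\\
U'=\frac{4\pi}{r^2}\int_0^rs^2\rho\diff s,\qquad \lim_{r\to\infty}U=0,\qquad \rho=\frac\pi{r^2}\int_\R f\diff w.\label{E:POISSON}
\end{gather}
For $k>\frac12$ and $\eps>0$ the equilibria in question are the polytropes
\begin{equation}\label{E:ANSATZ}
f^{k,\eps}=\varphi(E)=\eps\,(E_0-E)_+^k,\qquad E=\frac{w^2}2+\Psi(r),\qquad \Psi=U-\frac Mr+\frac L{2r^2}.
\end{equation}
Such a state is determined by the number $\kappa=E_0-U(0)$, see Lemma~\ref{L:STST}. We fix any value
\begin{equation}\label{E:KAPPA}
-\frac{M^2}{2L}<\kappa<0.
\end{equation}
This includes the range $-2^{-2/3}\frac{M^2}{2L}<\kappa<0$ treated in~\cite{HRSS}, where it is called the single gap condition.

Let $\Omega=\{f^{k,\eps}>0\}$, and abbreviate
\[
\mu\coloneqq|\varphi'(E)|=\eps k\,(E_0-E)^{k-1}\quad\text{on }\Omega.
\]
Let $H$ be the space $L^2(\Omega,\mu^{-1}\diff r\diff w)$, and let $\Ho\subset H$ consist of the functions which are odd in $w$. Functions on $\Omega$ are extended by zero. Following Antonov~\cite{An}, the linearised dynamics is described by the equation
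\begin{equation}\label{E:LIN}
\pa_t^2f+\Lo f=0,\qquad \Lo\coloneqq-\T^2-\Ri,
\end{equation}
for the odd part of the perturbation. The transport and response operators are
\[
\T\coloneqq w\,\pa_r-\Psi'(r)\,\pa_w,\qquad \Ri f\coloneqq4\pi^2\mu\,\frac w{r^2}\int_\R\tilde w\,f(r,\tilde w)\diff\tilde w.
\]
For small $\eps$ the operator $\Lo$ is self-adjoint and positive on $\D(\Lo)=\D(\T^2)\cap\Ho$, see Lemma~\ref{L:LIN}. The solution of~\eqref{E:LIN} with data $(f,\pa_tf)|_{t=0}=(f_0,g_0)$ is then
\begin{equation}\label{E:SOL}
f(t)=\cos(t\Lo^{1/2})f_0+\Lo^{-1/2}\sin(t\Lo^{1/2})g_0.
\end{equation}
We write $U_G$ for the potential which a phase-space density $G$ generates through~\eqref{E:POISSON}.

\begin{definition}[Nonquantitative Landau damping]\label{D:DAMP}
Equation~\eqref{E:LIN} {\em Landau damps} if, for all $f_0\in\D(\Lo)$ and $g_0\in\Ho$, the solution~\eqref{E:SOL} satisfies
\begin{equation}\label{E:DAMP}
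\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\|\nabla U_{\T f(t)}\|_{L^2(\R^3)}^2\diff t=0.
\end{equation}
\end{definition}

\begin{theorem}[Oscillation vs.\ relaxation]\label{T:MAIN}
Fix $M,L>0$ and $\kappa$ as in~\eqref{E:KAPPA}. For every $k>\frac12$ there is an $\eps_0=\eps_0(k)>0$ such that the following holds for the steady states $f^{k,\eps}$ with $0<\eps<\eps_0$.
\begin{enumerate}
\item[(a)] If $\frac12<k\le1$, then $\Lo$ has a strictly positive eigenvalue, and~\eqref{E:LIN} does not Landau damp.
\item[(b)] If $k>1$, then $\Lo$ has no eigenvalues, and~\eqref{E:LIN} Landau damps.
\end{enumerate}
\end{theorem}

Under the single gap condition this is the main theorem of~\cite{HRSS}; our comparisons refer to the arXiv version of that paper. The proof there has three substantial parts. Embedded eigenvalues are excluded by sorting the angular frequencies into four classes and integrating by parts against logarithms. The gap below the essential spectrum is analysed with a Birman-Schwinger principle, which goes back to Mathur~\cite{Ma} and was developed in~\cite{HRS,Ku}. Finally, a long appendix shows that the period function and its first two derivatives converge as $\eps\to0$. We replace each of these parts by a short direct argument.

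Several ideas are taken over from~\cite{HRSS}: the Fourier expansion in the angle, the energy identity~\eqref{E:ID} and the use of its sign, the vanishing of the potential's Fourier coefficients at resonances, the weight $E-\Emin$ in~\eqref{E:BESSEL}, and the passage from empty point spectrum to damping by the RAGE theorem. Using a Hardy inequality to divide by a vanishing symbol is a classical device in spectral theory, cf.~\cite{Ag}. It is also classical to study the period in the coordinate which makes the potential quadratic, cf.~\cite{Sch} and~\cite[App.~B]{RiSa}. The mechanism behind part~(a) is the one which gives weakly coupled Schr\"odinger operators a bound state in low dimensions~\cite{Si}, and the divergent integral which drives it already appears in~\cite{HRS,HRSS}. Our contributions are the treatment of all eigenvalues and all frequencies by the single estimate~\eqref{E:MODE}, the trial function~\eqref{E:TRIAL}, and the use of the equation~\eqref{E:H} for that coordinate.

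Subsequent work has mostly addressed other equilibria or finer information. Straub~\cite{St} treats shells with a range of angular momenta, and Had\v zi\'c and Moreno~\cite{HM} adapt the energy method of~\cite{HRSS} to BGK waves. Had\v zi\'c and Schrecker~\cite{HS} obtain decay rates for shells with a range of angular momenta and $k>2$. For further spectral and scattering theory of the linearised operator see~\cite{MRV,We}.

After an overview in Section~\ref{S:OVERVIEW}, we set up the steady states and the operator $\Lo$ in Section~\ref{S:STST}. Eigenvalues are excluded for $k>1$ in Section~\ref{S:ABSENCE} and constructed for $k\le1$ in Section~\ref{S:GAP}. Section~\ref{S:PROOF} completes the proof of Theorem~\ref{T:MAIN}, and Appendix~\ref{A:STST} contains the proofs of two lemmas on the steady states. No result of~\cite{HRSS} is used.

\section{An overview of the proof}\label{S:OVERVIEW}

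The particle energies fill an interval $I=\,]\Emin,E_0[$, and a particle of energy $E$ oscillates with some frequency $\omega(E)$. In action-angle variables $-\T^2$ multiplies the $\ell$-th Fourier mode by $\ell^2\omega(E)^2$. Both halves of the theorem are governed by the integral
\begin{equation}\label{E:LAMBDA}
\Lambda\coloneqq\int_I\frac{\mu}{E_0-E}\diff E=\eps k\int_I(E_0-E)^{k-2}\diff E,
\end{equation}
which is of order $\eps$ if $k>1$ and infinite if $k\le1$.

{\bf Absence of eigenvalues (Section~\ref{S:ABSENCE}).}
An eigenfunction with eigenvalue $\lambda$ satisfies an energy identity with denominators $\ell^2\omega^2-\lambda$. Since $\omega$ decreases, such a denominator is positive on an interval $]\Emin,E_\ell[$, and only this interval matters. If $E_\ell<E_0$, the numerator vanishes at $E_\ell$ and a Hardy inequality applies. If $E_\ell=E_0$, we subtract the boundary value, which costs a multiple of $\Lambda$, and apply the same inequality. The position of $\lambda$ relative to the essential spectrum plays no role.

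{\bf Existence of an eigenvalue (Section~\ref{S:GAP}).}
We test $\Lo-\omega(E_0)^2$ with a truncation of $\mu\,(E_0-E)^{-1}\sin\theta$. The transport term is at most linear in the truncated integral~\eqref{E:LAMBDA}, whereas the attractive response term is quadratic in it. If $\Lambda=\infty$, the response wins.

{\bf The period function (Section~\ref{S:STST} and Appendix~\ref{A:STST}).}
Define $r=h(x)$ by $\Psi(r)=\Emin+\frac12x^2$. The derivative of the period is an integral of $h'''$ against a nonnegative weight. One integration of the Poisson equation gives $h'=h^2(L+\eps P)^{-1/2}$ with $P$ bounded in $C^2$. Hence $h'''=6L^{-3/2}h^4+\mathcal O(\eps)>0$.

\section{Steady states and linearisation}\label{S:STST}

Throughout, $c$ and $C$ are positive constants which depend only on $M$, $L$, $\kappa$, and $k$. The same applies to the constants in $\mathcal O(\eps)$.

\subsection{Existence of steady states}

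The function $\Psi^0(r)\coloneqq-\frac Mr+\frac L{2r^2}$ has minimum $-\frac{M^2}{2L}$. By~\eqref{E:KAPPA}, the set
\[
J\coloneqq\{r>0\mid\Psi^0(r)\le\kappa\}
\]
is a compact interval in $]0,\infty[$ with nonempty interior. It does not depend on $\eps$.

\begin{lemma}\label{L:STST}
For every $\eps>0$ there is exactly one steady state of the form~\eqref{E:ANSATZ} with $E_0-U(0)=\kappa$. Its potential is of class $C^2$, and with a constant $c_k>0$,
\begin{equation}\label{E:RHO}
\rho=\eps\,c_k\,r^{-2}\,(E_0-\Psi)_+^{k+\frac12}.
\end{equation}
There is an $r_*>0$ such that $\Psi'<0$ on $]0,r_*[$ and $\Psi'>0$ on $]r_*,\infty[$. With $\Emin\coloneqq\Psi(r_*)$,
\[
\{\Psi<E_0\}\subset J,\qquad 0<E_0-\Emin\le\kappa+\frac{M^2}{2L}.
\]
\end{lemma}

The proof is a simple ODE argument, see Appendix~\ref{A:EXIST}.

\subsection{Particle motions and the period function}

Let $I\coloneqq\,]\Emin,E_0[$ and $a_0\coloneqq\sqrt{2(E_0-\Emin)}\le C$. The map
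\[
r\mapsto x=\operatorname{sign}(r-r_*)\sqrt{2\Psi(r)-2\Emin}
\]
is an increasing homeomorphism of $\{\Psi<E_0\}$ onto $]-a_0,a_0[$. Its inverse $h$ takes values in $J$ and satisfies
\begin{equation}\label{E:HDEF}
\Psi(h(x))=\Emin+\tfrac12x^2.
\end{equation}

\begin{lemma}\label{L:H}
The function $h$ is smooth on $]-a_0,a_0[$. Uniformly on this interval, for $0<\eps\le1$,
\[
h^{(j)}=j!\,L^{-j/2}\,h^{j+1}+\mathcal O(\eps),\qquad j=1,2,3.
\]
\end{lemma}

This is proved in Appendix~\ref{A:H}. From now on $\eps$ is so small that $c\le h',h'',h'''\le C$.

In the variables $(x,w)$ the set $\Omega$ is the disc of radius $a_0$. We use the polar coordinates
\[
x=-a\cos\alpha,\qquad w=a\sin\alpha,\qquad\text{so that}\quad E=\Emin+\tfrac12a^2.
\]
Since $\Psi'(h)\,h'=x$, the characteristic system $\dot r=w$, $\dot w=-\Psi'(r)$ becomes $\dot a=0$, $\dot\alpha=1/h'(x)$. The period $T$, the frequency $\omega$, and the angle $\theta\in\R/2\pi\Z$ are therefore
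\begin{equation}\label{E:ANGLE}
T(E)=\int_0^{2\pi}h'(-a\cos\beta)\diff\beta,\qquad \omega=\frac{2\pi}T,\qquad \theta=\omega\int_0^\alpha h'(-a\cos\beta)\diff\beta.
\end{equation}
The pair $(\theta,E)$ is a smooth coordinate system on $\Omega\setminus\{(r_*,0)\}$. In it the reflection $w\mapsto-w$ reads $\theta\mapsto-\theta$, and
\[
\T=\omega\,\pa_\theta,\qquad \diff r\diff w=h'(x)\diff\alpha\;a\diff a=\omega^{-1}\diff\theta\diff E.
\]

\begin{lemma}\label{L:AA}
For $E\in I$ and all $\theta$, the functions $\omega(E)$, $r(\theta,E)$, and $w(\theta,E)$ satisfy
\begin{gather}
c\le\omega\le C,\qquad c\le-\omega'\le C,\label{E:OMEGA}\\
(E-\Emin)\,|\pa_Er|^2\le C,\label{E:DER}\\
w\sin\theta\ge c\,\sqrt{E-\Emin}\,\sin^2\theta.\label{E:SIN}
\end{gather}
\end{lemma}

\begin{proof}
We use $\pa_E=a^{-1}\pa_a$ and integrate by parts to obtain
\[
T'(E)=-\frac1a\int_0^{2\pi}h''(-a\cos\beta)\cos\beta\diff\beta=\int_0^{2\pi}h'''(-a\cos\beta)\sin^2\beta\diff\beta.
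\]
Thus $c\le T,T'\le C$, which is~\eqref{E:OMEGA}.

By~\eqref{E:ANGLE}, $c\le\pa_\alpha\theta\le C$ and $|\pa_a\theta|\le C$ for $0\le\alpha\le2\pi$. Hence $|\pa_a\alpha|\le C$ at fixed $\theta$. Differentiating $r=h(-a\cos\alpha)$ at fixed $\theta$ gives $|\pa_ar|\le C$, which is~\eqref{E:DER}.

Finally, $\alpha\mapsto\theta$ fixes $0$, $\pi$, and $2\pi$, and its derivative lies in $[c,C]$. So $\sin\alpha$ and $\sin\theta$ have the same sign. Their moduli are comparable to the distances of $\alpha$ and $\theta$ from $\pi\Z$, and hence to each other. This yields~\eqref{E:SIN}.
\end{proof}

In particular, $\omega$ and $r(\theta,\cdot)$ extend continuously to $\bar I$. We put $\omega_0\coloneqq\omega(E_0)=\min_{\bar I}\omega$.

\subsection{Linearisation}

We realise $\T$ as the skew-adjoint generator of the unitary group $f\mapsto f(\theta+\omega t,E)$ on $H$, that is, as $\omega\,\pa_\theta$ on its maximal domain.\footnote{In~\cite{HRSS}, $\T$ is defined weakly, as minus the adjoint of $\T|_{C^1_c(\Omega)}$. This is the same operator. Indeed, a dense subspace of the domain of the generator which is invariant under the group is a core~\cite[Thm.~VIII.10]{RS1}, and $C_c^1(\Omega)$ is such a subspace.}
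Every $f\in\Ho$ has an expansion
\begin{equation}\label{E:FOURIER}
f=\sum_{\ell\ge1}f_\ell(E)\sin\ell\theta,\qquad \|f\|_H^2=\pi\sum_{\ell\ge1}\int_I|f_\ell|^2\,\frac{\diff E}{\mu\,\omega},
\end{equation}
and $-\T^2$ multiplies $f_\ell$ by $\ell^2\omega^2$. Hence $-\T^2$ is self-adjoint on $\D(\T^2)\cap\Ho$, with form domain $\D(\T)\cap\Ho$, and $-\T^2\ge\omega_0^2$ there. It has no eigenvalues on $\Ho$, because $\omega$ is strictly monotone.

The response operator factorises as $\Ri=B^*B$, where
\[
B\colon\Ho\to L^2(J),\qquad Bf(r)\coloneqq\frac{2\pi}r\int_\R w\,f(r,w)\diff w.
\]
We write $\|\cdot\|_2$ for the norm of $L^2(J)$.

\begin{lemma}\label{L:LIN}
For sufficiently small $\eps$ the following holds.
\begin{enumerate}
\item[(a)] $B$ is bounded. The operator $\Lo$ is self-adjoint on $\D(\T^2)\cap\Ho$, with $\D(\Lo^{1/2})=\D(\T)\cap\Ho$ and
\[
\langle\Lo f,f\rangle_H\ge\tfrac12\|\T f\|_H^2\ge\tfrac12\omega_0^2\|f\|_H^2.
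\]
\item[(b)] For $f\in\D(\T)\cap\Ho$ the potential $V\coloneqq U_{\T f}$ is of class $C^1$, and $V'=\frac{2\pi}rBf$. Consequently,
\begin{equation}\label{E:V}
\Ri f=\mu\,\omega\,\pa_\theta V,\qquad \|\nabla V\|_{L^2(\R^3)}^2=16\pi^3\|Bf\|_2^2,\qquad \|V\|_\infty+\|V'\|_2\le C\|Bf\|_2.
\end{equation}
\item[(c)] $B\Lo^{-1/2}$ is compact, and $\sigma_{\mathrm{ess}}(\Lo)\subset[\omega_0^2,\infty[$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integration by parts gives $\int w^2\mu\diff w=\int\varphi(E)\diff w=r^2\rho/\pi$. By Cauchy-Schwarz and~\eqref{E:RHO},
\[
\|Bf\|_2^2\le4\pi\|\rho\|_\infty\|f\|_H^2\le C\eps\|f\|_H^2.
\]
So $\Lo$ differs from $-\T^2$ by a bounded symmetric operator. Its norm is at most $\frac12\omega_0^2$ if $\eps$ is small.

(b) Since $\int_\Omega\mu\diff r\diff w=\int_I\mu T\diff E<\infty$, we have $H\subset L^1(\Omega)$. Hence for $G\in H$ the function
\begin{equation}\label{E:UG}
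U_G'(r)=\frac{4\pi^2}{r^2}\int_0^r\!\int_\R G(s,w)\diff w\diff s
\end{equation}
is continuous. For $\zeta\in C_c^\infty(]0,\infty[)$ we have $\mu\zeta\in\D(\T)$ and $\T(\mu\zeta)=\mu w\zeta'$. Skew-adjointness gives
\[
\int_\Omega\zeta\,\T f\diff r\diff w=-\int_\Omega\zeta'\,w f\diff r\diff w.
\]
Thus $\pa_r\int wf\diff w=\int\T f\diff w$ in the sense of distributions. As $f$ vanishes for small $r$,~\eqref{E:UG} yields $V'=\frac{2\pi}rBf$. Now~\eqref{E:V} follows, because $wV'=\omega\,\pa_\theta V$, $V'=0$ outside $J$, and $V(\infty)=0$.

(c) By~\eqref{E:UG}, $U_G'(r)$ is the inner product of $G$ with an element of $H$ whose norm is bounded uniformly in $r\in J$. So $G\mapsto\frac r{2\pi}U_G'$ is a Hilbert-Schmidt operator $K\colon H\to L^2(J)$. By~(b), $B\Lo^{-1/2}=K\T\Lo^{-1/2}$, and $\T\Lo^{-1/2}$ is bounded by~(a). Hence $B\Lo^{-1/2}$ is compact, and so is $\Ri\Lo^{-1}$. By Weyl's theorem, a relatively compact symmetric perturbation preserves the essential spectrum~\cite[Sc.~XIII.4]{RS4}. Therefore $\Lo$ and $\Lo+\Ri=-\T^2\ge\omega_0^2$ have the same essential spectrum.
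\end{proof}

\section{Absence of eigenvalues}\label{S:ABSENCE}

The small denominators are handled by the following Hardy inequality. The weight on its right-hand side is exactly the one in~\eqref{E:DER}.

\begin{lemma}\label{L:HARDY}
Let $v$ be $C^1$ on $]\Emin,b[$ and continuous at $b$. Then
\[
\int_{\Emin}^b\frac{|v(E)-v(b)|^2}{b-E}\diff E\le\int_{\Emin}^b(E-\Emin)\,|v'(E)|^2\diff E.
\]
\end{lemma}

\begin{proof}
By Cauchy-Schwarz the integrand on the left is at most $\int_E^b|v'(s)|^2\diff s$. Integrate in $E$ and apply Fubini's theorem.
\end{proof}

\begin{theorem}\label{T:NOEV}
If $k>1$ and $\eps$ is sufficiently small, then $\Lo$ has no eigenvalues.
\end{theorem}

\begin{proof}
Let $\Lo f=\lambda f$ with $f\in\D(\Lo)$, which we may take to be real-valued, and let $V=U_{\T f}$. We show that $f=0$. No constant below depends on $\lambda$ or $\ell$.

{\em Step 1. The energy identity.}
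The function $V(r(\theta,E))$ is even in $\theta$. Its cosine coefficients
\[
V_\ell(E)\coloneqq\frac1\pi\int_0^{2\pi}V(r(\theta,E))\cos\ell\theta\diff\theta,\qquad\ell\ge1,
\]
belong to $C^1(I)\cap C(\bar I)$. By Bessel's inequality,~\eqref{E:DER}, and~\eqref{E:V},
\begin{equation}\label{E:BESSEL}
\sum_{\ell\ge1}\Big(V_\ell(E_0)^2+\int_I(E-\Emin)\,|V_\ell'|^2\diff E\Big)
\le2\|V\|_\infty^2+C\int_\Omega|V'(r)|^2\diff r\diff w\le C\|Bf\|_2^2.
\end{equation}
By~\eqref{E:V} the sine coefficients of $\Ri f$ are $-\ell\mu\omega V_\ell$. So the eigenvalue equation reads
\begin{equation}\label{E:EV}
(\ell^2\omega^2-\lambda)\,f_\ell=-\ell\mu\omega\,V_\ell\qquad\text{a.e.\ on }I,
\end{equation}
where the bracket vanishes for at most one energy. Inserting this into Parseval's identity~\eqref{E:FOURIER} gives
\begin{equation}\label{E:ID}
\|Bf\|_2^2=\langle\Ri f,f\rangle_H=\pi\sum_{\ell\ge1}\int_I\frac{\ell^2\omega^2}{\ell^2\omega^2-\lambda}\,V_\ell^2\,\frac\mu\omega\diff E,
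\end{equation}
with absolute convergence by Cauchy-Schwarz.

{\em Step 2. The denominators.}
Since $\omega$ decreases, the set $\{E\in I\mid\ell^2\omega^2>\lambda\}$ is either empty or an interval $]\Emin,E_\ell[$ with $E_\ell\le E_0$. Outside this set the integrand in~\eqref{E:ID} is nonpositive, so we discard that part, and we omit the indices $\ell$ for which the set is empty. For the remaining indices $\lambda\le\ell^2\omega(E_\ell)^2$. Hence~\eqref{E:OMEGA} gives
\[
\frac{\ell^2\omega^2}{\ell^2\omega^2-\lambda}\le\frac{\omega(E)^2}{\omega(E)^2-\omega(E_\ell)^2}\le\frac C{E_\ell-E},\qquad \Emin<E<E_\ell,
\]
and therefore
\begin{equation}\label{E:POS}
\|Bf\|_2^2\le C\sum_\ell\int_{\Emin}^{E_\ell}\frac{\mu\,V_\ell^2}{E_\ell-E}\diff E.
\end{equation}

If $E_\ell<E_0$, then $V_\ell(E_\ell)=0$. Indeed, in this case $\lambda=\ell^2\omega(E_\ell)^2$, so~\eqref{E:EV} and~\eqref{E:OMEGA} imply
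\[
|f_\ell(E)|\ge\frac{c\,\mu\,|V_\ell(E)|}{\ell\,|E-E_\ell|}.
\]
Near $E_\ell$ the function $f_\ell$ is square integrable, $\mu$ is bounded below, and $V_\ell$ is continuous. This forces $V_\ell(E_\ell)=0$.

{\em Step 3. Conclusion.}
We use $V_\ell^2\le2|V_\ell-V_\ell(E_\ell)|^2+2V_\ell(E_\ell)^2$. Lemma~\ref{L:HARDY} applies to the first term, and the second vanishes unless $E_\ell=E_0$. With $\Lambda$ from~\eqref{E:LAMBDA} we obtain in either case
\begin{equation}\label{E:MODE}
\int_{\Emin}^{E_\ell}\frac{\mu\,V_\ell^2}{E_\ell-E}\diff E\le2\|\mu\|_\infty\int_I(E-\Emin)\,|V_\ell'|^2\diff E+2\Lambda\,V_\ell(E_0)^2.
\end{equation}
Since $k>1$, we have $\|\mu\|_\infty+\Lambda\le C\eps$. Thus~\eqref{E:POS},~\eqref{E:MODE}, and~\eqref{E:BESSEL} give
\[
\|Bf\|_2^2\le C\eps\,\|Bf\|_2^2.
\]
If $C\eps<1$, then $Bf=0$ and hence $-\T^2f=\lambda f$. As $-\T^2$ has no eigenvalues on $\Ho$, it follows that $f=0$.
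\end{proof}

\section{An eigenvalue in the principal gap}\label{S:GAP}

\begin{theorem}\label{T:EV}
If $\frac12<k\le1$ and $\eps$ is sufficiently small, then $\Lo$ has an eigenvalue in $]0,\omega_0^2[$.
\end{theorem}

\begin{proof}
Fix $\eps$ and an energy $\bar E\in I$. In this proof the constants may depend on both. For small $\delta>0$ let $I_\delta\coloneqq\,]\bar E,E_0-\delta[$ and
\begin{equation}\label{E:TRIAL}
f\coloneqq\frac{\mu}{E_0-E}\,\mathbf 1_{I_\delta}(E)\sin\theta,\qquad \Lambda_\delta\coloneqq\int_{I_\delta}\frac\mu{E_0-E}\diff E.
\end{equation}
Then $f\in\D(\Lo)$, and $\Lambda_\delta\to\infty$ as $\delta\to0$ because $k\le1$. By~\eqref{E:FOURIER} and~\eqref{E:OMEGA},
\[
\|\T f\|_H^2-\omega_0^2\|f\|_H^2=\pi\int_{I_\delta}\frac{\omega^2-\omega_0^2}{(E_0-E)^2}\,\frac\mu\omega\diff E\le C\Lambda_\delta.
\]
On the other hand, Cauchy-Schwarz on $J$ and~\eqref{E:SIN} give
\[
C\|Bf\|_2\ge\int_\Omega wf\diff r\diff w=\int_{I_\delta}\frac{\mu}{(E_0-E)\,\omega}\int_0^{2\pi}w\sin\theta\diff\theta\diff E\ge c\,\Lambda_\delta.
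\]
Hence, for small $\delta$,
\[
\langle\Lo f,f\rangle_H-\omega_0^2\|f\|_H^2\le C\Lambda_\delta-c\,\Lambda_\delta^2<0,
\]
so that $\min\sigma(\Lo)<\omega_0^2$. By Lemma~\ref{L:LIN} this minimum is positive and lies outside the essential spectrum. It is therefore an eigenvalue.
\end{proof}

\section{Proof of the main theorem}\label{S:PROOF}

Choose $\eps_0$ so that the smallness requirements of Sections~\ref{S:STST}--\ref{S:GAP} hold for $0<\eps<\eps_0$. By~\eqref{E:V}, the integrand in~\eqref{E:DAMP} equals $16\pi^3\|Bf(t)\|_2^2$.

Let $\frac12<k\le1$. Theorem~\ref{T:EV} provides an eigenfunction $f_0$ with eigenvalue $\lambda>0$. We have $Bf_0\ne0$, since $-\T^2$ has no eigenvalues on $\Ho$. For the solution $f(t)=\cos(\sqrt\lambda\,t)f_0$ the limit in~\eqref{E:DAMP} is $8\pi^3\|Bf_0\|_2^2>0$. This proves part~(a).

Let $k>1$. We use the RAGE theorem~\cite[Sc.~5.4]{CFKS} in the following form. If $S$ is a self-adjoint operator without eigenvalues on a complex Hilbert space, and $Q$ is a compact operator from this space to a Hilbert space, then
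\[
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\|Qe^{\pm itS}\psi\|^2\diff t=0\qquad\text{for every }\psi.
\]
By Theorem~\ref{T:NOEV} and Lemma~\ref{L:LIN}(c), this applies to $S=\Lo^{1/2}$ and $Q=B\Lo^{-1/2}$ on the complexification of $\Ho$. Formula~\eqref{E:SOL} gives
\[
Bf(t)=Qe^{itS}\psi_++Qe^{-itS}\psi_-,\qquad\psi_\pm\coloneqq\tfrac12\big(\Lo^{1/2}f_0\mp ig_0\big),
\]
and~\eqref{E:DAMP} follows. This proves part~(b).\qed

\appendix

\section{Steady state theory}\label{A:STST}

\subsection{Proof of Lemma~\ref{L:STST}}\label{A:EXIST}

Integrating~\eqref{E:ANSATZ} in $w$ gives~\eqref{E:RHO} with $c_k=\sqrt2\,\pi\int_{-1}^1(1-s^2)^k\diff s$. As in~\cite{RaRe,HRSS} we work with $y=E_0-U$ and the enclosed mass $m=r^2U'$. Since $E_0-\Psi=y-\Psi^0$, the steady state problem reads
\[
y'=-\frac m{r^2},\qquad m'=4\pi\eps c_k\,(y-\Psi^0)_+^{k+\frac12},\qquad y(0)=\kappa,\quad m(0)=0.
\]
Every solution has $m\ge0$ and $y\le\kappa$. So $m'$ is bounded and vanishes outside $J$, and $(y,m)=(\kappa,0)$ to the left of $J$. For $r>0$ the right-hand sides are $C^1$, hence there is a unique solution, and these bounds make it global. As $m$ is bounded, $E_0\coloneqq\lim_{r\to\infty}y(r)$ is finite, and $U\coloneqq E_0-y\in C^2$ is the required potential.

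The inequality $E_0-\Psi\le\kappa-\Psi^0$ gives $\{\Psi<E_0\}\subset J$ and the upper bound for $E_0-\Emin$. The set $\{\Psi<E_0\}$ is not empty. Otherwise $m\equiv0$ and $y\equiv\kappa$, which would give $m'>0$ in the interior of $J$. Finally,
\begin{equation}\label{E:FORCE}
r^2\Psi'=m+M-\frac Lr
\end{equation}
is strictly increasing, negative for small $r$, and positive for large $r$. Its zero is $r_*$.\qed

\subsection{Proof of Lemma~\ref{L:H}}\label{A:H}

For $x\ne0$ the function $h$ is $C^1$ with $h'>0$ and $\Psi'(h)\,h'=x$, by~\eqref{E:HDEF}. From~\eqref{E:FORCE} and $m'=4\pi r^2\rho$ we obtain
\[
\frac{\diff}{\diff r}\big(r^2\Psi'\big)^2=2\,(L+4\pi r^4\rho)\,\Psi'.
\]
We integrate from $r_*$ to $h(x)$ and substitute $r=h(\xi)$, so that $\Psi'\diff r=\xi\diff\xi$. By~\eqref{E:RHO} and~\eqref{E:HDEF},
\[
\Big(\frac{x\,h^2}{h'}\Big)^2=Lx^2+8\pi\eps c_k\int_0^x\xi\,h(\xi)^2\,Y(\xi)\diff\xi,\qquad Y(\xi)\coloneqq\Big(\frac{a_0^2-\xi^2}2\Big)^{k+\frac12}.
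\]
After division by $x^2$ this becomes
\begin{equation}\label{E:H}
h'=q\,h^2,\qquad q\coloneqq(L+\eps P)^{-1/2},\qquad P(x)\coloneqq8\pi c_k\int_0^1s\,(h^2Y)(sx)\diff s\ge0.
\end{equation}
The function $qh^2$ is continuous at $x=0$, so $h$ is $C^1$ and~\eqref{E:H} holds there as well. On $]-a_0,a_0[$ the function $Y$ is smooth, so $P$ is at least as regular as $h$. By~\eqref{E:H} and induction, $h$ is smooth.

Since $a_0\le C$ and $k>\frac12$, we have $|Y|+|Y'|\le C$. For $|x|<a_0$ and $0<s<1$ we also have $a_0^2(1-s)\le a_0^2-s^2x^2\le a_0^2$, and hence
\[
|Y''(sx)|\le C\,a_0^{2k-1}\big(1+(1-s)^{k-\frac32}\big).
\]
The integral of the right-hand side over $0<s<1$ is at most $C$, again because $k>\frac12$. Starting from $h\in J$, equation~\eqref{E:H} now bounds $P$, $h'$, $P'$, $h''$, and $P''$ by $C$, in this order. Thus $q-L^{-1/2}$, $q'$, and $q''$ are $\mathcal O(\eps)$. The lemma follows from
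\[
h'=q\,h^2,\qquad h''=2q^2h^3+q'h^2,\qquad h'''=6q^3h^4+6qq'h^3+q''h^2.
\]
\qed

\end{document}
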